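\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ttimes}{\mathbin{\tilde\times}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\sub}{\mathrm{sub}}

\title[The K\"unneth formula for wrapped Fukaya categories]{The sharp range of the K\"unneth formula for wrapped Fukaya categories}
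\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The K\"unneth functor for wrapped Fukaya categories is always fully faithful, and its image is known to generate when both factors are Weinstein. We prove that it is a Morita equivalence whenever each factor, of dimension $2n$ say, has a core of zero $(n+1)$-dimensional Hausdorff measure, provided that a non-Weinstein factor is stabilized once. Closed stops are allowed under the corresponding measure bound, and no regularity is assumed. The bound is optimal: the formula fails for the product of $T^*S^1$ with a Liouville four-manifold whose core is a closed three-manifold, and it still fails after any number of stabilizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under homological mirror symmetry, Lagrangian correspondences play the role of Fourier--Mukai kernels. The calculus of kernels in algebraic geometry rests on the fact that external tensor products split-generate the perfect complexes on a product of varieties. This paper is about the corresponding statement for the wrapped Fukaya categories $\W(M)$ of Liouville manifolds \cite{AS, Ab}.

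Gao \cite{Gao1}, building on Oancea's K\"unneth formula for symplectic homology \cite{Oa}, proved that split and admissible Hamiltonians on $M\times N$ define the same wrapped Floer cohomology and the same product. He deduced a K\"unneth quasi-isomorphism for product Lagrangians, and attached a bimodule to every admissible Lagrangian correspondence. The sequel \cite{Gao2} lifts the comparison to the $A_\infty$-level and identifies $\W(M)\otimes\W(N)$ with $\W(M\times N)$ under a finite generation hypothesis on both factors. Ganatra, Pardon and Shende \cite[Theorem 1.5]{GPS2} constructed a fully faithful functor
\begin{equation}\label{kun}
\W(M)\otimes\W(N)\longrightarrow\W(M\times N)
\end{equation}
for all stopped Liouville manifolds. They showed that its image generates when the relative cores are mostly Lagrangian and admit cocores in a suitable sense, as they do for Weinstein manifolds with mostly Legendrian stops \cite[Corollary 1.18]{GPS2}.

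There are parallel results for microsheaves with isotropic supports \cite{KL, LNS}, which are applied to Lagrangian correspondences in \cite{GKLW}. Zhang \cite{Zh} allows arbitrary closed microsupports, but his formula concerns presentable categories of sheaves and does not assert generation by compact objects. We ask how far the generation statement for \eqref{kun} extends, and in particular whether it holds for all Liouville manifolds.

\subsection{The K\"unneth formula}
Write $\cc_X$ for the core of a Liouville manifold $X$, and $\Hm^s$ for $s$-dimensional Hausdorff measure. A stop is any closed subset $\ff\subset\partial_\infty X$, possibly empty.

\begin{definition}
A stopped Liouville manifold $(X,\ff)$ of dimension $2n$ is \emph{thin} if $\Hm^{n+1}(\cc_X)=0$ and $\Hm^{n}(\ff)=0$.
\end{definition}

The \emph{stabilization} of a stopped Liouville manifold $M$ is $M_+=M\times(\C,\{\pm\infty\})$, the stopped form of $M\times T^*[0,1]$. By \eqref{kun}, $\W(M)$ embeds fully faithfully in $\W(M_+)$. A fully faithful functor is a \emph{Morita equivalence} if its image split-generates.

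\begin{theorem}\label{main}
Let $M$ and $N$ be thin stopped Liouville manifolds. Then
\[
\W(M_+)\otimes\W(N_+)\longrightarrow\W(M_+\times N_+)
\]
is a Morita equivalence. A factor whose underlying Liouville manifold is Weinstein need not be stabilized. If both are Weinstein, the image of \eqref{kun} generates without taking direct summands.
\end{theorem}

A mostly Lagrangian relative core has Hausdorff dimension at most $n$, so all cases of \cite[Corollary 1.18]{GPS2} are thin. A thin core can have dimension greater than $n$, and need not have a single smooth point. For example, Huang's Liouville four-manifold built from Smale's solenoid \cite{Hu} has a core which is locally the product of a disk and a Cantor set, and it is thin when the solenoid map contracts strongly. Likewise, every closed subset of $\partial_\infty X$ of Hausdorff dimension less than $n$ is an allowed stop.

The exponent $n+1$ cannot be increased, and zero measure cannot be weakened to finite measure. Let $V$ be a torus bundle Liouville four-manifold of Geiges and Mitsumatsu \cite{Ge, Mi}, recalled in section \ref{torus}. Its core is a closed three-manifold.

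\begin{theorem}\label{counter}
Let $m\ge1$ and $n\ge2$. Put $M=T^*\TT^m$ and $N=V\times T^*\TT^{n-2}$, so that $N$ has dimension $2n$ and its core is a closed $(n+1)$-manifold. Then \eqref{kun} is not a Morita equivalence. This remains so after stabilizing either factor any number of times.
\end{theorem}

Thus the K\"unneth formula is false for general Liouville manifolds, even when one factor is $T^*S^1$. The example $T^*S^1\times V$ has the least possible dimension, because Liouville surfaces are Weinstein up to deformation.

\subsection{Functors}
As in \cite{Gao1}, a correspondence $\mathcal L\in\W(M^-\times N)$ defines a bimodule, or equivalently a module-valued functor, by
\[
P_{\mathcal L}(L,L')=CW^*(\mathcal L,L\ttimes L').
\]
Here $L\ttimes L'$ is the image of $(L,L')$ under \eqref{kun}.

\begin{corollary}\label{functors}
Suppose that each of $M$ and $N$ is either a Weinstein manifold with a thin stop, or the stabilization of a thin stopped Liouville manifold.
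\begin{enumerate}[label=(\roman*)]
\item Every $P_{\mathcal L}$ is perfect, these bimodules split-generate all perfect bimodules, and
\[
HW^*(\mathcal L_0,\mathcal L_1)\cong\operatorname{Ext}^*(P_{\mathcal L_1},P_{\mathcal L_0}).
\]
\item The functor $\W(M)\to\W(M_+)$ is a Morita equivalence.
\end{enumerate}
Statement (i) is false for $M=T^*S^1$ and $N=V$.
\end{corollary}

The proof of Theorem \ref{main} is given in the last section. It encloses a thin stop in a contact handlebody, using the convex hypersurface theory of Breen, Christian, Honda and Huang \cite{BCHH}, and then applies the generation method of \cite{GPS2} to the spine of the handlebody. Compressing a set towards an isotropic complex by a contact Morse flow is a familiar use of Giroux's work \cite{Gi}; see for instance \cite{CM}.

Theorem \ref{counter} is proved in section \ref{sec:counter}. We pair objects with a non-exact Lagrangian which is periodic under the Liouville flow, and study the resulting semilinear endomorphism of Floer cohomology. Its construction borrows Abouzaid's time-shifting functions \cite{Ab}. The wrapped Floer theory of $V$ and its non-exact tori were studied by Cieliebak, Lazarev, Massoni and Moreno \cite{CLMM}, who proved that a natural subcategory of $\W(V)$ is not finitely split-generated.

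\section{Geometry of stopped Liouville manifolds}

\subsection{Cores and products}
Liouville manifolds $(X,\lambda)$ have finite type and positive dimension. The Liouville vector field is $Z$ and its flow is $\psi^s$. A contact form on $Y=\partial_\infty X$ identifies $X\setminus\cc_X$ with $(0,\infty)\times Y$. The first coordinate, extended by zero over the core, is a continuous function $r$ with $r\circ\psi^s=e^sr$.

The \emph{relative core} $\cc_{X,\ff}$ is the union of $\cc_X$ and the cone $(0,\infty)\times\ff$. The product of $(X_1,\ff_1)$ and $(X_2,\ff_2)$ carries the stop $\Sigma(\ff_1,\ff_2)$ whose relative core is $\cc_{X_1,\ff_1}\times\cc_{X_2,\ff_2}$. This construction commutes with decreasing intersections of stops. The boundary $\partial_\infty(X_1\times X_2)$ is covered by two charts $Y_1\times X_2$ and $X_1\times Y_2$, and in the first of these the product stop is $\ff_1\times\cc_{X_2,\ff_2}$.

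A closed subset $\fg$ of a contact $(2n-1)$-manifold is \emph{mostly Legendrian} if $\fg=\fg^\sub\sqcup\fg^\crit$, where $\fg^\sub$ is closed and contained in the smooth image of a manifold of dimension less than $n-1$, and $\fg^\crit$ is a Legendrian submanifold of its complement. Mostly Lagrangian sets are defined in the same way. As in \cite{GPS2}, Weinstein manifolds are assumed to have properly embedded critical cocores, which is a generic condition.

\subsection{General position}
We use two elementary facts. Smooth maps send $\Hm^s$-null sets to $\Hm^s$-null sets, and $\Hm^s(A)=0$ implies $\Hm^{s+k}(A\times\R^k)=0$.

\begin{lemma}\label{generic}
Let $Y$ be a closed contact manifold of dimension $e$, let $g\colon P\to Y$ be a smooth map from a $k$-manifold, and let $A\subset Y$ satisfy $\Hm^{e-k}(A)=0$. There are contactomorphisms $\theta$ arbitrarily close to the identity such that $\theta\circ g$ misses $A$ and is transverse to a given submanifold. Finitely many such conditions can be met at once.
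\end{lemma}

\begin{proof}
Contact vector fields span every tangent space. Composing finitely many of their flows gives a family $\theta_a$, with $a$ near $0\in\R^l$ and $\theta_0=\mathrm{id}$, such that $(a,p)\mapsto\theta_a(g(p))$ is a submersion. The preimage of $A$ is locally contained in $A\times\R^{l+k-e}$, so it is $\Hm^l$-null. Its projection to $\R^l$ therefore has Lebesgue measure zero. Transversality holds for almost every $a$ by Sard's theorem.
\end{proof}

\subsection{Contact Morse functions}
We need the following consequence of convex hypersurface theory.

\begin{theorem}[\cite{BCHH, Sa}]\label{morse}
Let $U$ be an open neighborhood of a compact set $A$ in a closed contact manifold of dimension $2n-1$. There is a compact domain $D$ with $A\subset\operatorname{int}D\subset D\subset U$, carrying a self-indexing Morse function $h$ and a gradient-like contact vector field $v$, such that $\partial D$ is a regular maximal level of $h$. The descending manifolds of the critical points of index at most $n-1$ are isotropic.
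\end{theorem}

Indeed, the boundary of a smooth compact neighborhood of $A$ becomes Weinstein convex after a $C^0$-small perturbation \cite[Theorem 1.4]{BCHH}. The domain it bounds then has a contact handle decomposition, from which its partial open book is obtained \cite[Corollary 1.10 and its proof]{BCHH}; see also \cite[sections 1.2 and 1.4]{BHH}. Sackel \cite{Sa} shows that such decompositions come from Morse functions with gradient-like contact vector fields, and that these can be made self-indexing \cite[Lemma 6.29]{Sa}. The case $n=1$ is trivial.

\subsection{Torus bundles}\label{torus}
Choose a matrix in $SL_2(\Z)$ with eigenvalues $\mu^{\pm1}$, where $\mu=e^\nu>1$. Let $x,y$ be the corresponding eigencoordinates on the universal cover of $\TT^2$. The map
\[
g(x,y,p_x,p_y)=(\mu x,\ \mu^{-1}y,\ \mu^{-1}p_x,\ \mu p_y)
\]
of $T^*\TT^2$ preserves $\lambda_V=p_x\,dx+p_y\,dy$. It generates a free and proper action on $\{p_y>0\}$, and we put $V=\{p_y>0\}/\langle g\rangle$. The function $p_xp_y$ is proper on $V$ and satisfies $Z(p_xp_y)=2p_xp_y$. Hence $V$ is a Liouville manifold, and its core is the torus bundle $\{p_x=0\}$. We grade $V$ and $T^*\TT^j$ using the Lagrangian foliations by the tori on which the momenta are constant.

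\section{Wrapped Fukaya categories}

\subsection{Basic definition}\label{basic}
We use the categories of \cite{GPS1, GPS2}, with integer coefficients. Objects of $\W(X,\ff)$ are exact Lagrangian branes which are cylindrical at infinity and avoid $\ff$.

An isotopy $L\leadsto L^w$ which is positive at infinity has a continuation element in $HF^*(L^w,L)$, and concatenation of isotopies corresponds to multiplication of these elements. The group $HW^*(L,K)$ is the direct limit of $HF^*(L^w,K)$ over positive isotopies avoiding $\ff$. Objects which are isotopic in the complement of $\ff$ are isomorphic. An inclusion $\ff\subset\ff'$ gives a functor $\W(X,\ff')\to\W(X,\ff)$.

The full subcategory on finitely many objects is computed as follows. Choose a generic cofinal sequence of wrappings $K=K^{(0)}\leadsto K^{(1)}\leadsto\cdots$ of each object. These Lagrangians, partially ordered by the upper index, form a directed $A_\infty$-category $\OO$ whose operations count holomorphic polygons. Then invert the continuation elements. In particular, a cohomological functor on twisted complexes over $\OO$ which inverts the continuation elements descends to twisted complexes over this subcategory of $\W(X,\ff)$.

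\subsection{Products, linking disks and cocores}\label{facts}
A \emph{generalized cocore} is an object which meets the relative core exactly once, transversely, at a point near which the relative core is a Lagrangian submanifold. Examples are the linking disk at a smooth Legendrian point of the stop, and a Weinstein cocore which avoids the stop. We use the following results from \cite{GPS2}.

\begin{enumerate}[label=(W\arabic*)]
\item\label{Wk} The functor \eqref{kun} is fully faithful (Theorem 1.5). The object $L\ttimes K$ is obtained from $L\times K$ by an isotopy near infinity, away from the relative core. A choice of it for given stops also serves for smaller stops. A product of generalized cocores is a generalized cocore.

\item\label{Wt} If a positive isotopy $L\leadsto L^w$ crosses the stop once, transversely, at a smooth Legendrian point, then the cone of its continuation element is the linking disk at that point (Theorem 1.10).

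\item\label{Wg} If the relative core is mostly Lagrangian, then any collection containing a generalized cocore for each component of its Lagrangian locus generates (Theorem 1.14).

\item\label{Wc} Two generalized cocores which meet the same component of the Lagrangian locus of the relative core are isomorphic up to shift.
\end{enumerate}

The last statement comes from the proof of \cite[Theorem 1.14]{GPS2}, and needs no hypothesis on the rest of the relative core. To recall the argument, move one end of $i\R\subset\C$ through $+\infty$, turning it into a zero object. If $D$ is a generalized cocore, the resulting isotopy of $D\ttimes i\R$ crosses the product stop exactly once. By \ref{Wt}, $D\ttimes i\R$ is a shift of the linking disk of the corresponding component. Now apply \ref{Wk}.

\subsection{Enlarging the stop}

\begin{lemma}\label{continuity}
Suppose that $L$ is generated (respectively split-generated) by $P_1,\dots,P_l$ in $\W(X,\ff)$. Then the same holds in $\W(X,\ff')$ for some closed neighborhood $\ff'$ of $\ff$ which these Lagrangians avoid.
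\end{lemma}

\begin{proof}
Take closed neighborhoods $\ff_j$ decreasing to $\ff$ and avoided by the given Lagrangians. A positive isotopy, or a homotopy of such isotopies, has compact trace at infinity. If it avoids $\ff$, it therefore avoids some $\ff_j$. Hence morphism groups for $\ff$ are the direct limits of those for the $\ff_j$. By the five lemma this also holds for twisted complexes.

The hypothesis is witnessed by finitely many mapping cones, together with an isomorphism or a retraction. The finitely many morphisms involved, and the relations between them, lift successively to some $\ff_j$.
\end{proof}

\section{A correspondence which is not generated by products}\label{sec:counter}

\subsection{An obstruction}
Fix a stopped Liouville manifold $(X,\ff)$ and a number $\nu>0$, and put $\mu=e^\nu$. Let $T\subset\cc_{X,\ff}$ be a properly embedded Lagrangian, not assumed exact, such that
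\begin{equation}\label{Thyp}
\psi^\nu(T)=T,\qquad \pi_2(X,T)=0,\qquad Z\text{ has no zero on }T.
\end{equation}
Let $L$ be an object with $\lambda|_L=0$ which meets $T$ transversely in a single point $x_0$. Since $L$ is invariant under the Liouville flow, $\psi^\nu(x_0)=x_0$. Thus $\gamma(s)=\psi^s(x_0)$, for $0\le s\le\nu$, is a loop.

\begin{proposition}\label{obstruction}
Let $\alpha$ be a closed one-form on $X$ with $\int_\gamma\alpha\neq0$. Then $L$ is not split-generated in $\W(X,\ff)$ by objects on which $\alpha$ is exact.
\end{proposition}

Suppose that finitely many such objects $P_1,\dots,P_l$ split-generate $L$. Form the category $\OO$ of section \ref{basic} from $L,P_1,\dots,P_l$. Perturbing its objects other than $L$, we arrange that they are transverse to $T$, that $Z$ is not tangent to them at any point of $T$, and that no point of $T$ lies on two objects of $\OO$. Each object $K$ has a bounded primitive $f_K$ of $\lambda|_K$.

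\subsection{The module defined by $T$}
Let $\Bbbk$ be the fraction field of the group ring $\mathbb F_2[\eta^{\R}]$, and let
\[
\Lambda=\Big\{\sum_j c_j\tau^{e_j}: c_j\in\Bbbk,\ e_j\in\R,\ e_j\to+\infty\Big\}.
\]
Let $\sigma$ be the automorphism of $\Lambda$ which fixes $\Bbbk$ and replaces $\tau^e$ by $\tau^{\mu e}$. We use ungraded complexes over $\Lambda$, so no signs or gradings enter. The \emph{weight} of a path $c$ in $X$ is
\[
w(c)=\tau^{\int_c\lambda}\,\eta^{\int_c\alpha}.
\]

For $K\in\OO$, let $\Y_\alpha(K)$ be the $\Lambda$-vector space with basis the finite set $K\cap T$. For $K_0>\dots>K_k$ define
\[
m\colon\OO(K_0,K_1)\otimes\dots\otimes\OO(K_{k-1},K_k)\otimes\Y_\alpha(K_k)\to\Y_\alpha(K_0)
\]
by counting rigid holomorphic polygons $u$ with sides on $K_0,\dots,K_k,T$. We use generic domain-dependent cylindrical almost complex structures, consistent with those chosen for $\OO$. The polygon $u$ is counted with weight $w(\partial_Tu)$, where $\partial_Tu$ is its side on $T$. This side runs from the input to the output.

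By Stokes' theorem, the area of $u$ differs from $\int_{\partial_Tu}\lambda$ by a bounded amount. There are no sphere or disk bubbles, by exactness and \eqref{Thyp}. Outside a compact set, $\psi^\nu$ is a dilation of the metric, so $T$ has bounded geometry. Since $T$ lies in the relative core, its distance from any object tends to infinity at infinity. The monotonicity argument of \cite[section 3.2]{GPS1} therefore confines polygons of bounded area to a compact set. Thus the sums converge in $\Lambda$ and define an $A_\infty$-module $\Y_\alpha$ over $\OO$.

\begin{lemma}\label{local}
Continuation elements act on $\Y_\alpha$ by quasi-isomorphisms.
\end{lemma}

\begin{proof}
Continuation elements count disks with one output and a moving boundary condition \cite[section 3.3]{GPS1}. By gluing, they act on cohomology as the usual continuation maps. These count strips with one side on $T$ and the other following the isotopy, with the weights above. Such maps are defined for all isotopies which are non-negative at infinity: near the moving boundary one uses a contact type almost complex structure and the maximum principle, and elsewhere monotonicity. They respect concatenation and homotopy.

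The trace of an isotopy avoiding $\ff$ meets $T$ in a compact set. By cutting off its Hamiltonian, we can deform a positive isotopy into the concatenation of one generated by a non-negative Hamiltonian vanishing near $T$, and one with compact support. The map of the second is inverted by reversing the isotopy.

For the first isotopy the intersection points with $T$ do not move. By non-negativity, a strip with input $x$ and output $y$ satisfies
\[
\operatorname{Area}(u)\le\int_{\partial_Tu}\lambda+f_K(x)-f_K(y).
\]
The constant strips are regular. In the basis $\tau^{f_K(x)}x$ the map is therefore the identity plus terms of positive order in $\tau$, so it is invertible.
\end{proof}

\subsection{The action of the Liouville flow}
We now construct a $\sigma$-semilinear module homomorphism $\varphi\colon\Y_\alpha\to\Y_\alpha$.

Consider the strip $\R\times[0,1]$ with $k\ge0$ punctures $\zeta_1<\dots<\zeta_k$ on $\R\times\{0\}$. We do not divide by translation. For each configuration choose a non-decreasing function $s\colon\R\to[0,\nu]$ which equals $0$ near $-\infty$, equals $\nu$ near $+\infty$, and is constant near each $\zeta_i$. A degenerate configuration has one distinguished strip. On each of its other components, $s$ is to be constant, with the value taken at the corresponding end or puncture of that strip.

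Choose cylindrical almost complex structures as well. On each end, and on each component other than the distinguished strip, they are to be the images under $\psi^s$ of those already chosen for $\OO$ and $\Y_\alpha$. This is allowed because $\psi^s$ rescales the symplectic form and commutes with the Liouville flow. The spaces of choices are contractible, so consistent choices exist by induction on $k$, as in \cite{Ab}.

Put $\zeta_0=-\infty$ and $\zeta_{k+1}=+\infty$. Given $x_i\in K_{i-1}\cap K_i$, $x\in K_k\cap T$ and $y\in K_0\cap T$, consider holomorphic maps $u$ with
\[
u(\zeta,1)\in T,\qquad u(\zeta,0)\in\psi^{s(\zeta)}(K_i)\quad\text{for }\zeta_i<\zeta<\zeta_{i+1},
\]
which converge to $y$ at $-\infty$, to $\psi^{s(\zeta_i)}(x_i)$ at $\zeta_i$, and to $\psi^\nu(x)$ at $+\infty$. Let $c_u$ be the path which follows the Liouville flow from $x$ to $\psi^\nu(x)$, and then $\partial_Tu$ to $y$. Define
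\[
\varphi(x_1,\dots,x_k,a x)=\sigma(a)\sum_{u\text{ rigid}}w(c_u)\,y\qquad(a\in\Lambda).
\]

\begin{lemma}\label{frob}
For generic choices, $\varphi$ is a well-defined $\sigma$-semilinear homomorphism of $A_\infty$-modules.
\end{lemma}

\begin{proof}
On $(\zeta_i,\zeta_{i+1})$ write $u(\zeta,0)=\psi^{s(\zeta)}(\beta_i(\zeta))$, where $\beta_i$ is a path in $K_i$. Since $\lambda(Z)=0$, Stokes' theorem gives
\begin{equation}\label{energy}
\operatorname{Area}(u)=\int_{c_u}\lambda+\sum_{i=0}^k\int e^{s}\,d(f_{K_i}\circ\beta_i).
\end{equation}
The function $s$ is monotone and the primitives are bounded, so integration by parts bounds the last sum independently of $u$. Outside a compact set the boundary conditions do not move, because the $K_i$ are cylindrical there. Compactness for bounded $\int_{c_u}\lambda$ follows as before.

Non-constant solutions are regular for generic domain-dependent almost complex structures. Consider a constant solution with $K_0\ne L$. Since $Z$ is not tangent to $K_0$ at $y$, the function $s$ vanishes on $(\zeta_0,\zeta_1)$. This forces $k\geq1$ and $y\in K_0\cap K_1\cap T$, which we have excluded. As $L$ is minimal in $\OO$, the only constant solution is the strip at $x_0$ with $k=0$ and $K_0=L$. It has index zero, and its linearization is injective by the energy identity, so it is regular.

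The weight is constant on each component of a moduli space, because $\lambda|_T$ and $\alpha$ are closed. The one-dimensional components have three kinds of ends.
\begin{enumerate}[label=(\roman*)]
\item Some punctures collide. The new component is the image under some $\psi^s$ of a polygon counted in $\OO$, and the weight is unchanged.
\item A polygon $u'$ counted in $\Y_\alpha$ breaks off at $-\infty$. The total weight is $w(c_u)\,w(\partial_Tu')$.
\item A polygon $\psi^\nu\circ u'$ breaks off at $+\infty$, where $u'$ is counted in $\Y_\alpha$. The map $\psi^\nu$ multiplies the integral of $\lambda$ by $\mu$. The integral of $\alpha$ along the whole path is unchanged if we first traverse $\partial_Tu'$ and then follow the Liouville flow. Hence the total weight is $\sigma(w(\partial_Tu'))\,w(c_u)$.
\end{enumerate}
These are exactly the terms of the equation for a semilinear module homomorphism.
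\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
Let $\mathcal A$ be the abelian category of finite-dimensional $\Lambda$-vector spaces with a $\sigma$-semilinear endomorphism. Its objects have finite length. By Lemma \ref{frob}, the cohomology $H\Y_\alpha$ is a cohomological functor from twisted complexes over $\OO$ to $\mathcal A$. By Lemma \ref{local} it descends to the wrapped category. The same holds with $j\alpha$ in place of $\alpha$ for every $j\in\Z$, using the same moduli spaces. Since the $P_i$ split-generate $L$, every composition factor of $H\Y_{j\alpha}(L)$ is a composition factor of some $H\Y_{j\alpha}(P_i)$.

Write $\alpha|_{P_i}=dg$. For a strip from $x$ to $y$ contributing to the differential or to $\varphi$ on $\Y_{j\alpha}(P_i)$, the path defining its weight is homotopic, with fixed ends, to a path in $P_i$. The exponent of $\eta$ is therefore $j(g(y)-g(x))$. Passing to the basis $\eta^{jg(x)}x$ gives
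\[
H\Y_{j\alpha}(P_i)\cong H\Y_0(P_i)\quad\text{in }\mathcal A.
\]
Consequently, only finitely many simple objects occur in the $H\Y_{j\alpha}(L)$ as $j$ varies.

On the other hand, $\Y_{j\alpha}(L)=\Lambda x_0$ has rank one, so its differential vanishes and it is simple. For $L$ the last sum in \eqref{energy} is zero. Thus non-constant strips contribute positive powers of $\tau$ to $\varphi$, while the constant strip contributes $w(\gamma)$. We obtain
\[
\varphi(x_0)=\big(\eta^{j\int_\gamma\alpha}+\text{terms of positive order in }\tau\big)\,x_0 .
\]
Replacing $x_0$ by $ax_0$ multiplies this scalar by $\sigma(a)/a$, whose leading coefficient is $1$. The leading coefficient $\eta^{j\int_\gamma\alpha}$ is therefore an isomorphism invariant. It takes infinitely many values, which is a contradiction.
\end{proof}

\subsection{The example}
\begin{proof}[Proof of Theorem \ref{counter}]
After $k\geq 0$ stabilizations in total, the product is
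\[
X=T^*S^1\times V\times T^*\TT^{m+n-3}\times\C^k .
\]
Let $(q,p)\in\R/\Z\times\R$ be the coordinates on $T^*S^1$, which is a factor of $M$. Let $p'$ denote the momenta of the third factor and $z$ the coordinates of the fourth. The relative core is
\[
C=\{p=p_x=p'=\operatorname{Im}z=0\}.
\]
By \ref{Wg}, the category of $M$, or of any of its stabilizations, is generated by a stabilized cotangent fiber $F$. The form $dq$ is exact on every $F\ttimes K$. It therefore suffices to find an object which is not split-generated by objects on which $dq$ is exact.

We first change the Liouville form. Let $\lambda_0$ be the product form, and put $\lambda_c=\lambda_0-c\,dp$. Its Liouville field is $Z_c=Z_0+c\,\partial_q$, which is tangent to $C$. The proper function
\[
\rho=\big(p^4+(p_xp_y)^2+|p'|^4+|z|^8\big)^{1/4}
\]
satisfies $Z_c\rho=\rho$ for every $c$. Let $\ell$ be a smooth function which is constant near $0$ and equals $\log$ on $[1,\infty)$. Let $F_c$ be the flow of the Hamiltonian $G=p\,\ell(\rho)$, with the convention $i_{X_G}\omega=-dG$. It preserves $\rho$, so it is complete. Along $\{p=0\}$ it moves only $q$, so it preserves $C$. Moreover
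\[
\frac{d}{dc}F_c^*\lambda_c=F_c^*\,d(Z_cG-G-p),
\]
and $Z_cG-G-p$ vanishes for $\rho\ge1$. Hence $F_c$ identifies the wrapped categories defined by $\lambda_0$ and $\lambda_c$, with relative core $C$ in both cases. It preserves the class of $dq$. We may thus work with $\lambda_c$, and we take $c=1/\nu$.

Define a submanifold of $T^*S^1\times V$ by
\[
\mathcal L=\{\,q=c\log p_y,\quad (x,y)=(0,\ cp/p_y)\,\},
\]
where the equations are read in $\R/\Z$ and $\TT^2$. They are invariant under $g$, because $c\log\mu=1$. So $\mathcal L\cong S^1\times\R^2$ is a section of the fibration by three-tori, and is properly embedded. On it,
\[
\lambda_c=cp\,\frac{dp_y}{p_y}-c\,dp+p_y\,d\Big(\frac{cp}{p_y}\Big)=0 .
\]
Let $L$ be the product of $\mathcal L$, a cotangent fiber and $(i\R)^k$. Then $L$ is Lagrangian and $\lambda_c|_L=0$. It avoids the stop because $L\cap C$ is compact. It is spin, and it can be graded because $\mathcal L$ is transverse to the torus fibers. Thus $L$ is an object.

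Let $T\subset C$ be the image of $\{p_y=1\}$. It is a Lagrangian diffeomorphic to $\TT^{m+n}\times\R^k$. The time-$\nu$ Liouville flow takes it to the image of $\{p_y=\mu\}$, which is $T$ again. Since $X$ is aspherical and $\pi_1(T)\to\pi_1(X)$ is injective, $\pi_2(X,T)=0$. The field $Z_c$ has no zeros, so \eqref{Thyp} holds. Finally, $L$ meets $T$ once, transversely, and $\int_\gamma dq=c\nu=1$. Proposition \ref{obstruction} with $\alpha=dq$ completes the proof.
\end{proof}

\section{From thin stops to mostly Legendrian stops}

\subsection{Outline of strategy}
It remains to prove Theorem \ref{main} and Corollary \ref{functors}. Each factor in these statements is a stopped Liouville manifold $(X,\ff)$ of some dimension $2d$, with $\Hm^d(\ff)=0$, and of one of two types:
\begin{enumerate}[label=(\Roman*)]
\item\label{tW} $X$ is Weinstein;
\item\label{tS} $X$ is the product of a Liouville manifold with $\C$, and $\Hm^d(\cc_X)=0$.
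\end{enumerate}
Indeed, if $(X',\ff')$ is thin of dimension $2d-2$, then its stabilization has core $\cc_{X'}\times\{0\}$ and stop $(\cc_{X'}\times\{\pm\infty\})\cup(\ff'\times\R)$. Both sets are $\Hm^d$-null.

The product of two such manifolds need not be thin, so we treat the two stops separately. The first step encloses each of them in a small handlebody with mostly Legendrian spine. The second proves the K\"unneth formula with the spines as stops. The third transfers the result from the spines to the handlebodies.

\subsection{The first step}
By a \emph{handlebody} in a closed contact manifold $Y$ we mean a compact set $B$ together with a contact flow $\phi^t$ on $Y$, such that $\phi^t(B)\subset B$ for $t\ge0$ and the \emph{spine} $\fg=\bigcap_{t\ge0}\phi^t(B)$ is mostly Legendrian. The spine is invariant under the flow.

\begin{proposition}\label{body}
Let $Y$ have dimension $2d-1$, and let $\ff\subset Y$ be closed with $\Hm^d(\ff)=0$. Every open neighborhood $U$ of $\ff$ contains a handlebody $B$ with $\ff\subset\operatorname{int}B$. Its spine can be taken disjoint from a given closed Legendrian submanifold.
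\end{proposition}

\begin{proof}
Take $(D,h,v)$ from Theorem \ref{morse}, with $\ff\subset\operatorname{int}D\subset D\subset U$. The ascending manifolds of the critical points of index at least $d$ have dimension at most $d-1$. By Lemma \ref{generic}, they miss $\ff$ after we move $(D,h,v)$ by a small contactomorphism. Extend $-v$ to a contact vector field supported in $U$, and let $\phi^t$ be its flow.

Put $B_0=\{h\le d-\frac12\}$. The set $\fg=\bigcap_{t\geq0}\phi^t(B_0)$ is the union of the descending manifolds of index at most $d-1$. Those of index at most $d-2$ form the closed set $\fg^\sub=\bigcap_{t\geq0}\phi^t\{h\le d-\frac32\}$. Near a critical point of index $d-1$, the set $\fg$ is just the Legendrian descending disk, since all other nearby points flow upwards past the level $d-1$ and then leave $B_0$. Every point of $\fg\setminus\fg^\sub$ flows into such a neighborhood. Hence $\fg$ is mostly Legendrian and $B_0$ is a handlebody.

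Each point of $\ff$ flows down to a critical point of index at most $d-1$. By compactness, $\phi^t(\ff)\subset\operatorname{int}B_0$ for some $t$. Take $B=\phi^{-t}(B_0)$, which lies in $U$ because the flow preserves $U$. The last assertion follows by applying Lemma \ref{generic} once more.
\end{proof}

\subsection{The second step}

\begin{lemma}\label{linking}
Let $(X,\Sigma)$ be a stopped Liouville manifold of dimension $2d$ with $\W(X,\emptyset)=0$. Suppose that $\Sigma=\Sigma^0\sqcup\Sigma^\crit$, where $\Sigma^0$ is closed, $\Hm^{d-1}(\Sigma^0)=0$, and $\Sigma^\crit$ is a Legendrian submanifold. Then the linking disks of $\Sigma^\crit$ split-generate $\W(X,\Sigma)$.
\end{lemma}

\begin{proof}
We follow the stop removal argument of \cite{GPS2}. Let $L$ be an object. Its unit vanishes in $\W(X,\emptyset)$, so some positive isotopy $L\leadsto L^w$ has continuation element $0\in HF^*(L^w,L)$. The trace of this isotopy at infinity has dimension $d$.

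Move the whole isotopy by a small contactomorphism from Lemma \ref{generic}, extended to a Hamiltonian diffeomorphism of $X$. This does not change the isomorphism class of $L$. Now the trace misses $\Sigma^0$, its two ends miss $\Sigma$, and it is transverse to $\Sigma^\crit$. Since $\Sigma$ is closed, there are finitely many crossings. After a further perturbation they occur at distinct times.

In $\W(X,\Sigma)$, the zero morphism $L^w\to L$ is then a composition of continuation elements whose cones are linking disks or zero, by \ref{Wt}. Its cone $L\oplus L^w[1]$ is therefore generated by linking disks.
\end{proof}

\begin{proposition}\label{spines}
For $i=1,2$, let $X_i$ be of type \ref{tW} or \ref{tS}, and let $\fg_i$ be a mostly Legendrian stop, disjoint from the cocores in type \ref{tW}. Then objects of the form $D_1\ttimes D_2$ split-generate $\W(X_1\times X_2,\Sigma(\fg_1,\fg_2))$. If both factors have type \ref{tW}, they generate.
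\end{proposition}

\begin{proof}
Let $\dim X_i=2d_i$ and $d=d_1+d_2$. Decompose the relative core of $(X_i,\fg_i)$ as $C_i^0\sqcup C_i^\crit$. Here $C_i^\crit$ is the cone on $\fg_i^\crit$, together with the open cores of the critical handles in type \ref{tW}. The set $C_i^0$ is closed and $\Hm^{d_i}$-null, and $C_i^\crit$ is a Lagrangian submanifold. In type \ref{tW} this uses that the cone on $\fg_i$ cannot accumulate on the core of a critical handle, since $\fg_i$ misses the cocores.

Every component of $C_i^\crit$ has a generalized cocore, namely a linking disk or a cocore. By \ref{Wk}, every component of $C_1^\crit\times C_2^\crit$ has a generalized cocore of the form $D_1\ttimes D_2$. If both factors have type \ref{tW}, the relative core of the product is mostly Lagrangian, and \ref{Wg} gives the result.

Otherwise $X_1\times X_2$ has a factor $\C$. Its symplectic cohomology vanishes \cite{Oa}, and hence so does its fully wrapped category \cite{Ri}. Let $\Sigma^\crit$ be the part of the product stop coming from $C_1^\crit\times C_2^\crit$, and let $\Sigma^0$ be the rest. In the chart $Y_1\times X_2$ we have
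\[
\Sigma^0=(\fg_1\times C_2^0)\cup(\fg_1^\sub\times C_2^\crit).
\]
The set $\fg_1$ is covered by smooth images of manifolds of dimension at most $d_1-1$, so the first term is $\Hm^{d-1}$-null. The second has dimension at most $d-2$. The other chart is symmetric. By Lemma \ref{linking}, the linking disks of $\Sigma^\crit$ split-generate. By \ref{Wc}, each of them is a shift of some $D_1\ttimes D_2$.
\end{proof}

\subsection{The third step}
A contact flow on $Y_1$ does not in general extend to a flow on $\partial_\infty(X_1\times X_2)$, because its homogeneous Hamiltonian is singular along $\cc_{X_1}$. We cut the Hamiltonian off, and confine the error to a small neighborhood of a part of the stop which does not move.

\begin{proposition}\label{transfer}
Let $B\subset Y_1=\partial_\infty X_1$ be a handlebody with spine $\fg$, and let $(X_2,\fh)$ be any stopped Liouville manifold. Let $L,P_1,\dots,P_l$ be objects of $\W(X_1\times X_2,\Sigma(B,\fh))$. If the $P_j$ generate (respectively split-generate) $L$ for the stop $\Sigma(\fg,\fh)$, then they do so for the stop $\Sigma(B,\fh)$.
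\end{proposition}

\begin{proof}
Write $\Sigma_t=\Sigma(\phi^t(B),\fh)$. By Lemma \ref{continuity}, the hypothesis also holds for a closed neighborhood $\Sigma'$ of $\Sigma(\fg,\fh)$ which $L$ and the $P_j$ avoid. Fix $t_0$ with $\Sigma_{t_0}\subset\Sigma'$. We claim that there is a contact flow $\chi^t$ on $\partial_\infty(X_1\times X_2)$ with
\begin{equation}\label{claim}
\chi^t(\Sigma_0)\subset\Sigma_t\cup\Sigma'\qquad(0\le t\le t_0).
\end{equation}

Let $r_1,r_2$ be the radial functions of the two factors. Let $H$ be the Hamiltonian on $X_1\setminus\cc_{X_1}$, homogeneous of degree one, which generates the lift of $\phi^t$. Choose a smooth function $b$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R>0$ put
\[
G=b\Big(\frac{r_2}{Rr_1}\Big)H .
\]
On the complement of $\cc_{X_1}\times\cc_{X_2}$, this function equals $H$ near $\{r_2=0\}$ and vanishes near $\{r_1=0\}$. It is therefore smooth there, and homogeneous of degree one, so it generates a contact flow $\chi^t$.

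Along a trajectory $(z_1(t),z_2(t))$ of $G$, the function $r_2$ is constant. Since $r_1$ Poisson commutes with the cutoff factor, there is a constant $A$, independent of $R$, such that
\[
|\dot r_1|=|b\,\{H,r_1\}|\le Ar_1,\qquad
\Big|\frac{\partial G}{\partial r_2}\Big|=\frac{|b'H|}{Rr_1}\le\frac AR .
\]
The second inequality says that $z_2$ follows the Reeb flow of $Y_2$ at speed at most $A/R$.

Consider a trajectory starting on $\Sigma_0$. If $r_2/r_1\le R$ throughout $[0,t_0]$, then it equals $(\phi^t(z_1(0)),z_2(0))$, and lies on $\Sigma_t$ at time $t$. Otherwise it stays, throughout $[0,t_0]$, in the set
\[
O_R=\big\{r_2/r_1\ge Re^{-At_0},\ \ [z_2]\in Y_2\text{ is within Reeb time }At_0/R\text{ of }\fh\big\}.
\]
As $R\to\infty$, these compact subsets of $\partial_\infty(X_1\times X_2)$ decrease to $\cc_{X_1}\times\fh$, which lies in $\Sigma(\fg,\fh)$. So $O_R\subset\Sigma'$ for large $R$, and \eqref{claim} follows.

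Extend $\chi^t$ to a Hamiltonian flow on $X_1\times X_2$ by cutting off $G$ near the core. By \eqref{claim}, $\chi^{t_0}(\Sigma_0)\subset\Sigma'$, so the $P_j$ (split-)generate $L$ for the stop $\chi^{t_0}(\Sigma_0)$. Equivalently, the $\chi^{-t_0}(P_j)$ (split-)generate $\chi^{-t_0}(L)$ for the stop $\Sigma_0$. Finally, $L$ and the $P_j$ avoid $\Sigma_0\cup\Sigma'$. By \eqref{claim} the isotopies $\chi^{-t}(L)$ and $\chi^{-t}(P_j)$ avoid $\Sigma_0$, so they do not change the isomorphism classes of these objects.
\end{proof}

\subsection{Generation by products}
\begin{proof}[Proof of Theorem \ref{main}]
Let $(X_1,\ff_1)$ and $(X_2,\ff_2)$ be the two factors, each of type \ref{tW} or \ref{tS}. Full faithfulness is \ref{Wk}. Let $L$ be an object of the product. Its boundary at infinity is compact, so it avoids $\Sigma(\overline U_1,\overline U_2)$ for some open neighborhoods $U_i$ of $\ff_i$. Proposition \ref{body} gives handlebodies $B_i$ with $\ff_i\subset B_i\subset U_i$, whose spines $\fg_i$ miss the cocores in type \ref{tW}.

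By Proposition \ref{spines}, finitely many objects $D_1\ttimes D_2$ split-generate $L$ for the stop $\Sigma(\fg_1,\fg_2)$. Each $D_i$ avoids $\phi_i^t(B_i)$ for large $t$. Flowing it backwards for time $t$ is an isotopy in the complement of $\fg_i$, so we may assume that $D_i$ avoids $B_i$. We can then choose all the objects $D_1\ttimes D_2$ to avoid $\Sigma(B_1,B_2)$, as $L$ does.

Apply Proposition \ref{transfer} to the first factor with $\fh=\fg_2$, and then to the second factor with $\fh=B_1$. It follows that these products split-generate $L$ for the stop $\Sigma(B_1,B_2)$. They therefore do so for the smaller stop $\Sigma(\ff_1,\ff_2)$. If both factors have type \ref{tW}, no step uses direct summands.
\end{proof}

\begin{proof}[Proof of Corollary \ref{functors}]
The manifold $M^-$ has the same Liouville field as $M$, so Theorem \ref{main} applies to $M^-\times N$. By \ref{Wk}, the bimodules of product objects are the representable ones. Statement (i) holds for these by the Yoneda lemma, and it extends to the objects which they split-generate. Statement (ii) is Theorem \ref{main} with second factor $(\C,\{\pm\infty\})$.

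Conversely, suppose that (i) holds. Then each $P_{\mathcal L}$ is split-generated by representable bimodules, and full faithfulness implies that $\mathcal L$ is split-generated by products. For $M=T^*S^1\cong M^-$ and $N=V$, this contradicts Theorem \ref{counter}.
\end{proof}

\subsection{Concluding remark}
We have not decided whether the single stabilization of a non-Weinstein factor can be omitted from Theorem \ref{main}. It could be omitted if $\W(M)\to\W(M_+)$ were a Morita equivalence for every thin $M$. Already for mostly Lagrangian cores this is a question about the existence of cocores, which \cite{GPS2} takes as a hypothesis. The answer does not affect the threshold $n+1$, since Theorem \ref{counter} holds with or without stabilization.

\end{document}
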